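\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\AOI}{\mathrm{AOI}}
\newcommand{\MI}{\mathrm{MI}}
\newcommand{\env}{\mathcal{E}}

\title{Eliciting Expertise Exactly with Finitely Many Tasks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Hierarchical Mutual Information Paradigm of Kong and Schoenebeck rewards
every level of expertise without checking any answer. Their mechanisms for it
need either infinitely many tasks or restrictions on the prior, and Kong recently
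showed that no fixed number of tasks suffices in general.

We let the number of tasks be random and independent of the reports, and we
determine when the paradigm can be implemented exactly: for every prior, from
signal reports alone, and against arbitrary adaptive choices of effort and
reports. This is possible if and only if the number of tasks is
\emph{heavy-tailed}, that is, has no exponential moment. The result holds for
Shannon mutual information, and the expected number of tasks can be arbitrarily
close to one. For a fixed batch of $T$ tasks and $K$ possible reports, we show
that with two levels, the lower one binary, the optimal incentive error per task
is $\Theta(\min\{1,K/T\})$.
\end{abstract}

\section{Introduction}

Many judgments collected from a crowd can be made at several depths. A reviewer
may glance at a submission, read it, or work through it, and the requester often
has no way to tell which happened. Paying for agreement favors the glance,
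because shallow judgments are cheap and tend to agree \cite{GWL}.

Kong and Schoenebeck \cite{KS18} addressed this with the Hierarchical Mutual
Information Paradigm (HMIP). It pays an agent for what her report reveals about
each level of her peers' information, conditional on the levels below. Their main
theorem says that HMIP is \emph{dominant truthful} and, with suitable
coefficients, \emph{potent}: each agent works at the level that suits her costs
and reports honestly. However, HMIP takes a joint distribution as input, whereas
a requester only has answers to finitely many tasks.

\subsection{Our setting}

We study the multi-task setting. The mechanism knows the names and the order of
the levels, knows nothing about the prior, and asks only for signals. The two
multi-task mechanisms of \cite{KS18} leave a gap here. Multi-HMIM uses few tasks
but assumes positive correlation and conditional independence of the signals.
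Learning-based Multi-HMIM needs infinitely many tasks, and its sample complexity
is posed there as a question.

There are two obstacles to closing the gap. First, with a fixed number of tasks,
an exactly truthful mechanism pays an agent who leaves some report unused no more
than it pays an idle agent \cite{Kong26}. In a hierarchy, every low-level agent
leaves reports unused. Second, a random number of tasks does allow unbiased
estimation \cite{ABCHVW}, but unbiasedness only controls \emph{consistent}
strategies, which treat all tasks independently and alike.

\begin{example}\label{ex:timing}
Alice and Bob review patches. Wait until Alice repeats her first report, and pay
her $1$ if Bob gave the same verdict on these two patches. If Alice is
consistent, she earns $\E\|q\|^2$, where $q$ is the law of Bob's verdict given
her report, and honesty maximizes this. Now suppose that her first signal gives
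$q=(0.6,0.4)$. Honesty earns $0.52$. She earns $0.6$ by saving that report for a
patch on which she is sure that Bob gives the first verdict.
\end{example}

\subsection{Key Insight and Assumption}

Let $q_t$ be the agent's posterior about a peer's report on task $t$. The peer's
agreement on tasks $s$ and $t$ has mean
\[
\langle q_s,q_t\rangle=\tfrac12\|q_s\|^2+\tfrac12\|q_t\|^2-\tfrac12\|q_s-q_t\|^2 .
\]
The last term punishes giving the same report to unlike tasks. The first two
terms reward information. Example~\ref{ex:timing} fails because Alice chooses
which task collects such a reward. We arrange that task $t$ is rewarded with
weight at most $\Pr[\text{task $t$ is assigned}]$, whatever the agent reports,
and with exactly this weight if she is honest. Her cost on task $t$ carries the
same weight, so her problem splits into identical one-task problems. We use the
following protocol.

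\begin{assumption}\label{as:online}
Tasks are shown one at a time, and a task cannot be examined again once it has
been answered. The number $N$ of tasks is drawn independently of everything else.
Until the end, agents see neither $N$, nor their payments, nor the reports of
others.
\end{assumption}

Remark~\ref{rem:revisit} shows that the ban on returning to a task is necessary.

\subsection{Our contribution}

\begin{description}
\item[Characterization:] HMIP can be implemented exactly, against all strategies,
if and only if $N$ is heavy-tailed (Theorem~\ref{thm:main}). The obstruction
behind ``only if'' does not depend on the information measure
(Theorem~\ref{thm:light}). For example, it rules out stopping after each task
with a constant probability.

\item[Mechanism design:] We give three mechanisms, none of which restricts the
prior.
\begin{description}
\item[Ledger-HMIM] is exact, explicit and never charges the agent. It needs
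$\sum_t\sqrt{\Pr[N\ge t]}=\infty$.
\item[Checkpoint-HMIM] is exact for every heavy-tailed $N$ and can pay Shannon
mutual information.
\item[Batch-HMIM] uses a fixed number $T$ of tasks. The total gain from any
deviation is bounded independently of $T$.
\end{description}

\item[Sample complexity:] For a fixed batch we prove a lower bound for all
mechanisms. With two levels, the lower one binary, $\Theta(K/\epsilon)$ tasks are
necessary and sufficient for a small incentive error $\epsilon$ per task
(Section~\ref{sec:fixed}).
\end{description}

\subsection{Road Map}

Section~\ref{sec:tools} collects the tools. Section~\ref{sec:model} gives the
model, defines implementation, and reduces it to a problem about the tasks that
share one report. Sections~\ref{sec:random} and~\ref{sec:fixed} treat a random
and a fixed number of tasks. Section~\ref{sec:discussion} lists limitations. The
longer proofs are in the appendix.

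\subsection{Related Work}

\paragraph{Model perspective}
The hierarchy, HMIP and the incentive goals come from \cite{KS18}, which builds
on \cite{DG,KS19}. Most multi-task results assume consistent strategies.
Frongillo \cite{Fro} shows that the determinant mechanism \cite{Kong20} withstands
deviations that depend on the whole signal vector, provided that the peers are
consistent. We also allow adaptive effort, and we reward every level. Feng, Yu
and Chen \cite{FYC} study learning agents in sequential peer prediction. Yu and
Zhang \cite{YZ} deter cheap signals when the requester can sample them herself.

\paragraph{Mechanism design perspective}
Kong \cite{Kong20,Kong22} gives dominant truthful mechanisms with a fixed number
of tasks. Her impossibility theorem \cite{Kong26}, quoted above, shows that
mechanisms of this kind cannot serve a hierarchy. Our lower bounds share with it
the idea of splitting a signal losslessly among unused reports. We add deviations
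in effort, which lets us treat unbounded $N$ and approximate incentives. The
closest positive result is by Aznag et al.\ \cite{ABCHVW}. They study mutual
informations defined by scoring rules, and estimate the quadratic one without
bias from under three samples in expectation. Their agents are consistent and do
not choose effort. The learning-based mechanisms of \cite{SAFP,SY} reach related
notions of $\epsilon$-truthfulness with a number of tasks that grows like
$\epsilon^{-2}$.

\paragraph{Algorithmic perspective}
Shannon quantities can be estimated without bias from a random number of samples
\cite{MS}, and Robertson \cite{Rob} uses waiting-time estimators to score
replications of one worker. Checkpoint-HMIM borrows randomized telescoping from
\cite{McL,RG}, the scoring of forecasts learned on other tasks from
\cite{SAFP,SY}, and a product statistic from testing by betting \cite{WR}. Our
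addition is to use that statistic as a penalty, which keeps the telescoping sum
under control when an agent manipulates the samples.

\section{Mechanism Design Tools}\label{sec:tools}

Let $\Delta$ be the set of distributions on $d$ outcomes, let $u\in\Delta$ be
uniform, and let $\|\cdot\|$ be the Euclidean norm.

\subsection{Proper scoring rules}

We use the logarithmic and quadratic rules \cite{GR}, normalized as follows:
\begin{align*}
S(y,\theta)&=\log(d\theta_y), & H(q)&=\textstyle\sum_y q_y\log(dq_y);\\
S(y,\theta)&=2\theta_y-\|\theta\|^2-1/d, & H(q)&=\|q\|^2-1/d .
\end{align*}
In both cases $S\le d$, $H\ge0$, and
\begin{equation}\label{eq:proper}
\E_{y\sim q}S(y,q)=H(q),\qquad \E_{y\sim q}S(y,\theta)\le H(q)-\|q-\theta\|^2 .
\end{equation}
For the quadratic rule, expand the square. For the logarithmic rule, use
Pinsker's inequality $\mathrm{KL}(q\|\theta)\ge\frac12\|q-\theta\|_1^2$ and the
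bound $\|v\|^2\le\frac12\|v\|_1^2$ for vectors with sum zero. We also need that,
for real numbers with $|v_t|\le\frac12$,
\begin{equation}\label{eq:prod}
\prod_t(1+v_t)\ \ge\ \exp\Big(\sum_t(v_t-v_t^2)\Big)\ \ge\ 1+\sum_t(v_t-v_t^2).
\end{equation}

\subsection{Conditional mutual information}

For random variables with finitely many values, put
\[
\MI(X;Y\mid Z)=\E H(\Pr[Y=\cdot\mid X,Z])-\E H(\Pr[Y=\cdot\mid Z]).
\]
The logarithmic rule gives \emph{Shannon} mutual information, the measure used in
the running example of \cite{KS18}. The other rule gives \emph{quadratic} mutual
information. Adding a constant to $H$ does not change $\MI$. Since $H$ is
strictly convex, garbling $X$ cannot increase $\MI$, and decreases it unless the
posterior of $Y$ is almost surely unchanged.

\section{Model and Mechanism Design Framework}\label{sec:model}

\subsection{Hierarchical Information Structure}

There is a finite partially ordered set $M$ of methods, also called levels. We fix
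one agent and call the others her peers. On each task, level $\ell$ has a signal
$\Psi^\ell$ for her in a finite set $\Sigma_\ell$. Performing method $m$ costs
$h(m)$ and reveals $X^m=(\Psi^\ell)_{\ell\preceq m}$. She may also use the null
method, which is free and reveals nothing. A \emph{report} $\hat X$ consists of a
method $m$ and a possible value of $X^m$. Let $K$ be the number of possible
reports.

An \emph{environment} is a joint law for her signals and her peers' reports on one
task. We allow every such law.\footnote{The priors in \cite{KS18} are symmetric.
Our lower bounds already apply to two agents and a chain of two levels. There
every environment comes from a symmetric prior: let both agents have the same
signals, and let the peer garble them consistently.}

\begin{assumption}[a priori similar tasks]\label{as:iid}
The agent's signals and the peers' reports are drawn independently across tasks
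from one environment.
\end{assumption}

This holds if the tasks are i.i.d.\ and the peers are consistent, whether or not
they are honest. Proposition~\ref{prop:crowd} obtains it for arbitrary peers.

We call $N\ge1$ the \emph{horizon} and write
\[
w_t=\Pr[N\ge t],\qquad W=\sum_{t\ge1}w_t=\E N<\infty .
\]
A \emph{strategy} chooses the method $m_t$ for task $t$ from the agent's private
randomness and earlier observations. It then chooses the report $\hat X_t$ from
everything she has seen. We regard it as running on an infinite sequence of
tasks, of which the first $N$ count. It is \emph{consistent} if it applies one
randomized rule independently to each task.

\subsection{Mechanism Design Framework}

A \emph{mechanism} pays the agent a real function of $N$ and of all reports on the
first $N$ tasks. We require the positive part of the payment to be integrable for
every strategy and environment, so that the expected payment exists in
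$[-\infty,\infty)$. Her \emph{utility} is this expectation minus
$\sum_tw_t\E h(m_t)$.

For each task and level $\ell$, take the first peer whose declared method is
$\succeq\ell$. Let $Y^\ell$ be his reported signal at level $\ell$, and let
$Z^\ell$ list his reported signals strictly below $\ell$. If there is no such
peer, let $Z^\ell=\bot$ and let $Y^\ell$ be a fixed symbol. Write $\mathcal
Z_\ell$ for the set of possible values of $Z^\ell$. Given coefficients
$\alpha_\ell\ge0$, the HMIP payment for a report and the \emph{amount of
information} of a method are
\[
I(\hat X)=\sum_{\ell\in M}\alpha_\ell\,\MI(\hat X;Y^\ell\mid Z^\ell),
\qquad \AOI(m)=I(X^m).
\]

\begin{definition}[Implementation]
A mechanism \emph{implements HMIP with slack $\varepsilon$} if every environment
has a constant $B\in\mathbb R$ such that
\begin{itemize}
\item[(I1)] every strategy has expected payment at most
$B+\sum_tw_t\E\,\AOI(m_t)$;
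\item[(I2)] every consistent strategy has expected payment between
$B+W I(\hat X)-\varepsilon$ and $B+W I(\hat X)$.
\end{itemize}
The implementation is \emph{exact} if $\varepsilon=0$.
\end{definition}

In the exact case one can make $B=0$ by subtracting the payment that the agent
would have received for null reports.

All our mechanisms have the same outer form. At level $\ell$, give task $t$ the
\emph{label} $(\hat X_t,Z^\ell_t)$. For each label, let $A\subseteq\mathbb N$ be
the set of tasks that carry it, and put $y_t=Y^\ell_t$. An \emph{account} is a
rule that computes an amount from $N$, from $A\cap[1,N]$, and from the $y_t$ with
$t\in A\cap[1,N]$. The agent receives $\alpha_\ell$ times this amount, summed over
labels and levels. We ask two things of an account.
\begin{itemize}
\item[(A1)] For every fixed $A$ and independent $y_t\sim q_t$, the expected amount
is at most $\sum_{t\in A}w_tH(q_t)$. The expectation of its positive part is
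bounded uniformly in $A$ and $(q_t)$.
\item[(A2)] Let $A$ contain each task independently with probability $p>0$. For
almost every $A$, the first bound in (A1) is an equality whenever all the $q_t$
are equal.
\end{itemize}

\subsection{Analysis of the Framework}

\begin{lemma}\label{lem:account}
If the accounts satisfy (A1), the mechanism satisfies (I1) and the upper bound in
(I2). If they also satisfy (A2), it implements HMIP exactly.
\end{lemma}

The proof is in the appendix. We now recall the goals of \cite{KS18}. A mechanism
is \emph{dominant truthful} if, in every environment, it is optimal to perform one
method on all tasks and report honestly. Such a strategy is \emph{prudent} if the
method maximizes $\AOI(m)-h(m)$ when every $(Y^\ell,Z^\ell)$ comes from an honest
peer. (With a symmetric prior it does not matter which peer.) The coefficients
are \emph{potent} if each maximal method is the prudent choice of at least two
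agents. The mechanism is \emph{potent} if prudence is a best response to prudent
peers. Throughout, optimality is among all strategies.

\begin{theorem}\label{thm:incentives}
Suppose that a mechanism implements HMIP with slack $\varepsilon$. In every
environment and for all costs:
\begin{itemize}
\item[(a)] among strategies that perform a given method on all tasks, honest
reporting is within $\varepsilon$ of the best;
\item[(b)] performing a maximizer of $\AOI(m)-h(m)$ on all tasks and reporting
honestly is within $\varepsilon$ of the best strategy.
\end{itemize}
If $\varepsilon=0$, the mechanism is dominant truthful, and it is potent whenever
the coefficients are.
\end{theorem}

\begin{proof}
By (I1), any strategy has utility at most
$B+\sum_tw_t\E[\AOI(m_t)-h(m_t)]$. By (I2), performing $m$ honestly has utility
at least $B+W(\AOI(m)-h(m))-\varepsilon$. This gives (a) and (b). If the
coefficients are potent and the peers are prudent, every level is reported by an
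honest peer. The strategies in (b) are then the prudent ones.
\end{proof}

Exactness also gives strict incentives. It is strictly worse to use a
non-maximizing method with positive probability on a task with $w_t>0$, or to
report consistently in a way that lowers $I(\hat X)$.

In an anonymous crowd, a suitable assignment of tasks removes the need for
consistent peers.

\begin{proposition}\label{prop:crowd}
Suppose that tasks are i.i.d., that the signals of an unlimited supply of agents
are exchangeable on each task, and that agents' strategies are drawn i.i.d.\ from
an arbitrary distribution. Then tasks and peers can be assigned so that
Assumption~\ref{as:iid} holds for every agent.
\end{proposition}

\begin{proof}
Form teams $1,2,\dots$ of $n\ge2$ agents, and show team $g$ the tasks
$g,g+1,\dots$ in this order. For a member of team $g$, the peers on task $g$ are
her teammates, and the peers on task $j>g$ are $n-1$ members of team $j$. Every
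peer report used is then a first report. It depends only on a freshly drawn
strategy and on the signals of that one task.
\end{proof}

\section{Multi-task Setting with a Random Number of Tasks}\label{sec:random}

Call $N$ \emph{heavy-tailed} if $\E\beta^N=\infty$ for every $\beta>1$.
Equivalently, $\limsup_nw_ne^{\gamma n}=\infty$ for every $\gamma>0$.

\begin{theorem}[Main theorem]\label{thm:main}
Let $\MI$ be Shannon or quadratic mutual information.
\begin{itemize}
\item[(a)] If $N$ is heavy-tailed, then for every hierarchy and all coefficients,
some mechanism with horizon $N$ implements HMIP exactly. It is dominant truthful,
and it is potent whenever the coefficients are.
\item[(b)] If $N$ is not heavy-tailed, no mechanism with horizon $N$ implements
HMIP exactly, already for two binary levels with any positive coefficients.
\end{itemize}
\end{theorem}

For instance, take $w_t=ce^{-\sqrt t}$ for $t\ge2$. This horizon is heavy-tailed,
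all its moments are finite, and its mean tends to $1$ as $c\to0$. We begin with a
simpler mechanism that needs a heavier tail, and then prove (a) and (b).

\subsection{Nonnegative Payments}

\paragraph{Ledger-HMIM}
The account keeps one open \emph{entry}. An entry has an anchor task $s_0$, a size
$a\ge0$, and a list $P$ of later tasks $s$ with amounts $b_s$, initially empty.
\begin{description}
\item[Opening] The first task $t\in A$ anchors an entry of size $\sqrt{w_t}$.
\item[Information Score] For each later $t\in A$ with $t\le N$, put
$D=a-\sum_{s\in P}b_s$ and $b_t=\min\{D,\sqrt{w_t}\}$. Pay $g_t/w_t$, where
\[
g_t=2b_t\Big(a\,\one[y_t=y_{s_0}]+\sum_{s\in P}b_s\one[y_t\ne y_s]+b_t\Big),
\]
and then add $t$ to $P$.
\item[Closing] If $b_t=D$, the entry closes, and $t$ anchors a new entry of size
$\sqrt{w_t-b_t^2}$.
\end{description}

\begin{theorem}\label{thm:ledger}
If $\sum_t\sqrt{w_t}=\infty$, Ledger-HMIM implements HMIP exactly for quadratic
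mutual information, and all its payments are nonnegative.
\end{theorem}

Each task divides its weight $w_t$ between settling an old entry and opening a new
one, so the agent cannot move weight from task to task. An entry yields its full
value only if it closes and the anchor's posterior equals the weighted average of
the posteriors on its list. With $w_t=t^{-2}$ the mechanism uses $\pi^2/6$ tasks
on average. With $w_t=\min\{1,T^2/t^2\}$ it uses at least $T$ tasks, and at most
$2T$ on average.

\subsection{Every Heavy-tailed Horizon}

With a lighter tail, entries may never close. Instead, we score past tasks against
a forecast learned from later tasks, and we revise the score as the forecast
improves. The difficulty is that an agent can keep the forecast oscillating, so
that the sum of the revisions has no expectation. We prevent this with a penalty
that has mean zero at an honest agent's posterior and is exponentially large when
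the forecast moves. The penalty must be scaled by $w_n$, and a heavy tail is what
allows it to remain large after scaling.

\paragraph{Checkpoint-HMIM}
The parameters are checkpoints $0=n_0<n_1<\cdots$ and numbers $\tau_k\in(0,1)$ and
$\lambda_k\in(0,\frac12]$. They are chosen in Appendix~\ref{app:checkpoint} and
depend only on $(w_t)$, on $d=|\Sigma_\ell|$, and on the scoring rule. Put
$A_k=A\cap(n_{k-1},n_k]$.
\begin{description}
\item[Forecast] Call block $k$ \emph{full} if $|A_k|\ge n_k/k$. In that case, let
$\phi_k$ be the empirical distribution of $(y_t)_{t\in A_k}$, and let
$r_k=(1-\tau_k)\phi_k+\tau_ku$.
\item[Penalized Score] For $\theta\in\Delta$, put $\Phi_0(\theta)=0$ and
\begin{align*}
P_k(\theta)&=w_{n_k}\sum_y\Big[\prod_{t\in A_k}
   \big(1+\lambda_k(\one[y_t=y]-\theta_y)\big)-1\Big],\\
\Phi_k(\theta)&=\Phi_{k-1}(\theta)+\sum_{t\in A_k}w_tS(y_t,\theta)-P_k(\theta).
\end{align*}
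\item[Information Score] Let $V_0=0$. Let $V_k=\Phi_{k-1}(r_k)$ if block $k$ is
full, and $V_k=V_{k-1}$ otherwise. Pay
$\sum_{k:\,n_k\le N}(V_k-V_{k-1})/w_{n_k}$.
\end{description}

\begin{theorem}\label{thm:checkpoint}
If $N$ is heavy-tailed, then for either scoring rule the parameters can be chosen
so that Checkpoint-HMIM implements HMIP exactly.
\end{theorem}

Together with Theorem~\ref{thm:incentives}, this proves
Theorem~\ref{thm:main}(a).

\subsection{Light-tailed Horizons}

Consider two levels $m_1\prec m_2$ with signals in $\{-1,1\}$, and let $0<\eta<1$.
Let $\env_\eta$ be any environment of the following form. The agent's high signal
is a fair sign $U$. Her low signal is $U\xi$, where the sign $\xi$ has mean $\eta$
and is independent of $U$ and the peers' reports jointly.

\begin{theorem}\label{thm:light}
Suppose that a mechanism with horizon $N$ has the following properties.
\begin{itemize}
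\item[(i)] In every environment, an agent who always performs $m_2$ cannot raise
her expected payment by a consistent misreport.
\item[(ii)] In $\env_\eta$, for some costs $0<h(m_1)\le h(m_2)$, performing $m_1$
honestly on all tasks is optimal and has finite utility.
\end{itemize}
Then $\E\big[\big(\frac{1+\eta}{1-\eta}\big)^N\big]=\infty$.
\end{theorem}

The agent can encode her low signal in two different ways that are both optimal.
With a light tail, switching the encoding on finitely many late tasks costs almost
nothing. The mechanism must therefore interpret the first report according to the
encoding that she uses \emph{eventually}. If she switches infinitely often, her
expected payment cannot exist. The details are in the appendix.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let the peers honestly report the same high signal $U$ and their own independently
noisy low signals. Then $\AOI(m_1)>0$. Choose $0<h(m_1)<\AOI(m_1)$ and
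$h(m_2)>\AOI(m_2)$. By Theorem~\ref{thm:incentives}, an exact implementation
satisfies (i) and (ii). This holds for every $\eta\in(0,1)$, so $N$ is
heavy-tailed.
\end{proof}

\section{Multi-task Setting with a Fixed Number of Tasks}\label{sec:fixed}

Now let $N=T$ be fixed, and let $A\subseteq\{1,\dots,T\}$ be the tasks with a
given label.

\paragraph{Batch-HMIM}
If $|A|\le1$, the account pays $0$. Otherwise it pays
$\frac{2}{|A|-1}\sum_{s<t,\ s,t\in A}\one[y_s=y_t]$.

\begin{theorem}\label{thm:batch}
Batch-HMIM implements HMIP for quadratic mutual information with slack
$\sum_\ell\alpha_\ell\min\{T,K|\mathcal Z_\ell|\}$. Its payment lies in
$[0,T\sum_\ell\alpha_\ell]$.
\end{theorem}

An honest agent loses only on labels that occur once. The next theorem shows that
no mechanism avoids this loss, however large its payments are. An agent can spend
a spare report on a task that she skips, and the result looks exactly like a rare
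honest observation.

\begin{theorem}\label{thm:lower}
Let $m_1\prec m_2$, where $X^{m_1}$ has $r$ possible values and $X^{m_2}$ has
$r'>r$. Suppose that a mechanism with $T$ tasks has the following properties.
\begin{itemize}
\item[(i)] In every environment, an agent who always performs $m_2$ gains at most
$\varepsilon_1$ by a consistent misreport.
\item[(ii)] In some environment $\env$, performing $m_1$ honestly on all tasks is
within $\varepsilon_2$ of the best strategy.
\end{itemize}
Then
\[
\varepsilon_1+\varepsilon_2\ \ge\ \frac{h(m_1)\min\{r'-r,\,T\}}{e\,r}.
\]
\end{theorem}

To compare the bounds, take two levels with $r=2$ and unit coefficients, so that
$K=r'+3\ge7$. The sets $\mathcal Z_\ell$ have sizes $2$ and $3$, and Batch-HMIM
has slack at most $5\min\{K,T\}$. Conversely, let the low signal be a fair bit
shared with an honest peer. Then $\AOI(m_1)\ge\frac12$, so $m_1$ is a maximizer
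when $h(m_1)=\frac12$ and $h(m_2)$ is large. By Theorems~\ref{thm:incentives}
and~\ref{thm:lower}, every mechanism has slack at least $\min\{K-5,T\}/(8e)$. The
optimal slack per task is therefore $\Theta(\min\{1,K/T\})$, for all $K$ and $T$.

\section{Discussion and Future Work}\label{sec:discussion}

Batch-HMIM and Ledger-HMIM only count agreements and are easy to run.
Checkpoint-HMIM serves to locate the threshold. Its checkpoints grow very quickly,
its payments can be large and of either sign, and a deviation may have expected
payment $-\infty$. The payments of Ledger-HMIM are also unbounded, so both exact
mechanisms rely on risk neutrality.

Several questions are outside our results. We treat Shannon and quadratic mutual
information, whereas HMIP is defined in \cite{KS18} for every $f$-mutual
information. We take the order of the levels as known and do not learn it.
Theorem~\ref{thm:light} does not cover stopping rules that depend on the reports.
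Finally, for general hierarchies, the two bounds of Section~\ref{sec:fixed} differ
by factors that depend on the lower levels.

\appendix
\section{Additional proofs}

\subsection{Proof of Lemma~\ref{lem:account}}

Put $B_\ell=\E H(\Pr[Y^\ell=\cdot\mid Z^\ell])$ and
$B=W\sum_\ell\alpha_\ell B_\ell$. Fix a level $\ell$ and write $Y,Z$ for
$Y^\ell,Z^\ell$. Given the agent's private randomness, $m_t$ is a function of her
observations $x_1,\dots,x_{t-1}$. By Assumption~\ref{as:iid}, a history
$(x_t,z_t,y_t)_{t\le n}$ has probability
\[
\prod_{t\le n}\Pr[X^{m_t}=x_t,Z=z_t]\;q_t(y_t),\qquad
q_t:=\Pr[Y=\cdot\mid X^{m_t}=x_t,Z=z_t].
\]
Condition on her randomness and on all $x_t$ and $z_t$. The labels are then fixed,
the $y_t$ are independent with laws $q_t$, and $N$ is independent of them. There
are finitely many labels, and their task sets partition $\mathbb N$. By (A1), the
accounts of this level have an integrable positive part and total expectation at
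most $\sum_tw_t\E H(q_t)$. Since $m_t$ is independent of task $t$,
\[
\E H(q_t)=B_\ell+\sum_m\Pr[m_t=m]\,\MI(X^m;Y\mid Z).
\]
Multiplying by $\alpha_\ell$ and summing gives (I1).

For a consistent strategy, the triples $(\hat X_t,Z_t,Y_t)$ are i.i.d. Condition
only on the labels. The $y_t$ are independent with laws
$q_t=\Pr[Y=\cdot\mid\hat X=\hat X_t,Z=Z_t]$, which depend only on the label. The
bounds in (A1) add up, in expectation, to $W(B_\ell+\MI(\hat X;Y\mid Z))$. This is
the upper bound in (I2). The tasks that carry a given label of positive
probability form a random set as in (A2), so (A2) gives equality. \qed

\subsection{Proof of Theorem~\ref{thm:ledger}}

We verify (A1) and (A2) with $H(q)=1+\|q\|^2$, which defines the quadratic mutual
information. The payments are nonnegative and $N$ is independent of the $g_t$, so
the expected amount is $\sum_t\E g_t$, computed along the whole of $A$.

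Consider an entry with anchor $s_0$, size $a$ and final list $P$, which may be
infinite. Put $b=\sum_{t\in P}b_t\le a$ and $\rho=\sum_{t\in P}b_tq_t$. Since
$\Pr[y_s=y_t]=\langle q_s,q_t\rangle$ for $s\ne t$,
\begin{align*}
\sum_{t\in P}\E g_t
&=2a\langle q_{s_0},\rho\rangle
 +\sum_{s\ne t\in P}b_sb_t\big(1-\langle q_s,q_t\rangle\big)+2\sum_{t\in P}b_t^2\\
&=2a\langle q_{s_0},\rho\rangle+b^2-\|\rho\|^2+\sum_{t\in P}b_t^2H(q_t)\\
&=a^2H(q_{s_0})+\sum_{t\in P}b_t^2H(q_t)-\|aq_{s_0}-\rho\|^2-(a^2-b^2).
\end{align*}
Let $a_t$ be the size of the entry anchored by $t$, or $0$ if there is none, and
let $b_t=0$ for the first task. Then $a_t^2+b_t^2=w_t$ for every $t\in A$. Summing
over entries gives (A1).

In the setting of (A2), the terms $\one[t\in A]\sqrt{w_t}$ are independent, lie in
$[0,1]$, and have means with infinite sum. Hence
$\sum_{t\in A}\sqrt{w_t}=\infty$ almost surely, and every entry closes. Thus
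$b=a$, and $\rho=aq_{s_0}$ when all $q_t$ are equal. Both subtracted terms vanish.
Now apply Lemma~\ref{lem:account}. \qed

\subsection{Proof of Theorem~\ref{thm:checkpoint}}\label{app:checkpoint}

\paragraph{Parameters.}
Suppose that the parameters with index below $k$ have been chosen. As $A$ and the
$y_t$ vary, $\Phi_{k-1}$ ranges over a finite family of functions. For
$\phi\in\Delta$, write $r=(1-\tau_k)\phi+\tau_ku$. Choose $\tau_k$ and $\lambda_k$
so that, for every $\Phi$ in this family and all $\phi,\theta\in\Delta$,
\begin{equation}\label{eq:near}
\max_y(\phi_y-\theta_y)\le2\lambda_k\quad\Longrightarrow\quad
\Phi(\theta)\le\Phi(r)+2^{-k}.
\end{equation}
To see that this is possible, note that the premise gives
$\|\theta-\phi\|_\infty\le2d\lambda_k$, because $\theta-\phi$ has sum zero. Hence
\[
\|\theta-r\|_\infty\le2d\lambda_k+\tau_k,\qquad
\frac{\theta_y}{r_y}\le\frac1{1-\tau_k}+\frac{2d^2\lambda_k}{\tau_k}.
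\]
Each $\Phi$ is a polynomial plus a nonnegative combination of the functions
$\log\theta_y$. So it suffices to take $\tau_k$ small, and then
$\lambda_k/\tau_k$ small.

Each $\Phi$ is bounded above on $\Delta$, and bounded below where all coordinates
are at least $\tau_k/d$. So there is $C_k\ge1$ such that, for all
$\Phi,\phi,\theta$,
\begin{equation}\label{eq:far}
\Phi(\theta)\le\Phi(r)+C_k .
\end{equation}
None of these choices involves $n_k$. Since $N$ is heavy-tailed, we can now choose
$n_k>2n_{k-1}$ with
\begin{equation}\label{eq:nk}
w_{n_k}\exp(\lambda_k^2n_k/k)\ge2^kd\,C_k .
\end{equation}

\paragraph{The upward revisions are bounded.}
The products in $P_k$ are positive, so $P_k\ge-dw_{n_k}$ always. We claim that, if
block $k$ is full, then for every $\theta\in\Delta$,
\begin{equation}\label{eq:peak}
\Phi_{k-1}(\theta)-P_k(\theta)\le V_k+2^{-k}+dw_{n_k}.
\end{equation}
If $\max_y(\phi_k(y)-\theta_y)\le2\lambda_k$, this follows from \eqref{eq:near}.
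Otherwise some $y$ has
$\sum_{t\in A_k}(\one[y_t=y]-\theta_y)>2\lambda_k|A_k|$. By \eqref{eq:prod}, the
product for this $y$ is at least
$\exp(\lambda_k^2|A_k|)\ge\exp(\lambda_k^2n_k/k)$. Then \eqref{eq:nk} gives
$P_k(\theta)\ge C_k-dw_{n_k}$, and \eqref{eq:far} gives \eqref{eq:peak}.

Let $k<k'$ be consecutive full blocks. Apply \eqref{eq:peak} with $\theta=r_{k'}$,
and bound the other terms of $\Phi_{k'-1}(r_{k'})$ using $S\le d$ and
$P_j\ge-dw_{n_j}$. This yields
\[
V_{k'}-V_k\le2^{-k}+d\sum_{k\le j<k'}w_{n_j}+d\sum_{n_{k-1}<t\le n_{k'-1}}w_t .
\]
Likewise, the first full block $k$ has
$V_k\le d\sum_{j<k}w_{n_j}+d\sum_{t\le n_{k-1}}w_t$. The ranges of summation are
disjoint. Therefore, for every $A$ and every sequence $(y_t)$,
\[
\sum_k(V_k-V_{k-1})^+\le1+2dW .
\]
The $k$th revision is paid with probability $w_{n_k}$, independently of its value.
So the positive part of the amount has expectation at most $1+2dW$. Each $V_k$
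takes finitely many real values. Summing positive and negative parts separately
shows that the expected amount is $\lim_k\E V_k\in[-\infty,\infty)$.

\paragraph{Property (A1).}
Fix $A$, and let $y_t\sim q_t$ be independent. For fixed $\theta$, independence and
\eqref{eq:prod} give
\[
\E P_j(\theta)
=w_{n_j}\sum_y\Big[\prod_{t\in A_j}\big(1+\lambda_j(q_t(y)-\theta_y)\big)-1\Big]
\ge-w_{n_j}\lambda_j^2\sum_{t\in A_j}\|q_t-\theta\|^2 .
\]
The linear terms cancel because $\sum_y(q_t(y)-\theta_y)=0$. For $t\in A_j$ we have
$w_{n_j}\lambda_j^2\le w_t$. With \eqref{eq:proper} and $H\ge0$, it follows that
$\E\Phi_{j-1}(\theta)\le\sum_{t\in A}w_tH(q_t)$ for all $j$ and $\theta$. If block
$j$ is full, $r_j$ depends only on that block and is independent of the function
$\Phi_{j-1}$. So the same bound holds for $\E\Phi_{j-1}(r_j)$. Each $V_k$ is
either $0$ or $\Phi_{j-1}(r_j)$, for an index $j$ determined by $A$. This proves
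(A1).

\paragraph{Property (A2).}
By the strong law of large numbers, almost surely
$|A_k|=p(n_k-n_{k-1})+o(n_k)\ge pn_k/2-o(n_k)$. So all late blocks are full. Fix
such an $A$, and let every $q_t$ equal $q$. For a full block, Hoeffding's
inequality and \eqref{eq:nk} give
\[
\Pr\Big[\max_y(\phi_k(y)-q_y)>2\lambda_k\Big]
\le d\exp(-8\lambda_k^2n_k/k)\le2^{-k}/C_k .
\]
With $\theta=q$, use \eqref{eq:far} on this event and \eqref{eq:near} off it. Since
$\E P_j(q)=0$,
\[
\E V_k\ge\E\Phi_{k-1}(q)-2^{1-k}=H(q)\sum_{t\in A,\ t\le n_{k-1}}w_t-2^{1-k}.
\]
Letting $k\to\infty$ proves (A2). Now apply Lemma~\ref{lem:account}. \qed

\subsection{Proof of Theorem~\ref{thm:light}}

Put $\beta=\frac{1+\eta}{1-\eta}$ and $h_i=h(m_i)$. Suppose that
$\E\beta^N<\infty$, so that $\sum_tw_t\beta^t<\infty$. Let $V$ be the expected
payment for performing $m_1$ honestly in $\env_\eta$.

\paragraph{A family of deviations.}
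For $c\in\{-1,1\}^{\mathbb N}$ and $\delta\in\{0,\pm\eta,\pm1\}^{\mathbb N}$,
define a strategy in $\env_\eta$ as follows. On task $t$, the agent produces a sign
$\sigma_t$:
\begin{itemize}
\item if $\delta_t=0$, it is a fair coin, at cost $0$;
\item if $\delta_t=\pm\eta$, it is $\pm$ her low signal, at cost $h_1$;
\item if $\delta_t=\pm1$, it is $\pm$ her high signal, at cost $h_2$.
\end{itemize}
She declares $m_2$, with low signal $c_t$ and high signal $\sigma_t$. Let
$F_c(\delta)$ be her expected payment, and let $R_c(\delta)$ be $V-Wh_1$ minus her
utility. By (ii), $R_c(\delta)\in[0,\infty]$.

In each case $\sigma_t$ is $U_t$ times an independent sign of mean $\delta_t$. So
the joint law of all reports, and hence $F_c$, respects convex combinations in each
coordinate $\delta_t$. Write $\delta[t\to v]$ for $\delta$ with coordinate $t$ set
to $v$. Since $0$ is the midpoint of $\pm\eta$ and $w_1=1$,
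\begin{equation}\label{eq:first}
R_c(\delta[1\to\eta])+R_c(\delta[1\to-\eta])=2R_c(\delta[1\to0])+2h_1\ge2h_1 .
\end{equation}
For $v=\pm\eta$ we have $v=\beta^{-1}(-v)+(1-\beta^{-1})\operatorname{sgn}v$, so
\[
\beta^{-1}R_c(\delta[t\to-v])+(1-\beta^{-1})R_c(\delta[t\to\operatorname{sgn}v])
=R_c(\delta[t\to v])+(1-\beta^{-1})w_t(h_2-h_1).
\]
Dropping a nonnegative term gives
\begin{equation}\label{eq:flip}
R_c(\delta[t\to-v])\le\beta\big(R_c(\delta[t\to v])+w_th_2\big).
\end{equation}

\paragraph{Two optimal encodings.}
Put $\delta^+_t=\eta$ and $\delta^-_t=c_t\eta$. Let the $c_t$ be independent fair
signs. The reports under $\delta^+$ then have the law of honest $m_2$ reports in
another environment, in which the agent's two signals on task $t$ are
$(c_t,U_t\xi_t)$. For $\delta^-$ the signals are $(c_t,c_tU_t\xi_t)$. In either
environment she could consistently declare $m_1$ with signal $U_t\xi_t$, and so
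earn $V$. By (i), $\E_cF_c(\delta^\pm)\ge V$. Both strategies cost $Wh_1$ in
$\env_\eta$, so $\E_cR_c(\delta^\pm)\le0$. Hence
$R_c(\delta^+)=R_c(\delta^-)=0$ for almost every $c$.

Choose $L\ge1$ with $h_2\sum_{t>L}w_t\beta^t\le h_1/2$. The event
$c_1=-1$, $c_2=\dots=c_L=1$ has positive probability. Fix a $c$ in this event with
$R_c(\delta^\pm)=0$, and drop it from the notation.

Starting from $\delta^+$ or $\delta^-$, flip the signs of finitely many coordinates
$L<t_1<\dots<t_n$. Apply \eqref{eq:flip} to $t_n$ first and to $t_1$ last. The
resulting sequence has
\begin{equation}\label{eq:finite}
R\le h_2\sum_{i=1}^n\beta^iw_{t_i}\le h_2\sum_{t>L}\beta^tw_t\le h_1/2 .
\end{equation}

\paragraph{Switching forever.}
Let $\mathcal D$ be the set of $\delta\in\{\pm\eta\}^{\mathbb N}$ with
$\delta_t=\eta$ for all $t\le L$. On $\mathcal D$ we have $F=V-R$.
\begin{itemize}
\item If $\delta\in\mathcal D$ eventually agrees with $\delta^+$, then
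\eqref{eq:finite} gives $F(\delta)\ge V-h_1/2$.
\item If $\delta\in\mathcal D$ eventually agrees with $\delta^-$, then
\eqref{eq:finite} applies to $\delta[1\to-\eta]$. By \eqref{eq:first},
$F(\delta)\le V-3h_1/2$.
\end{itemize}
Let $F^n(\delta)$ be the expectation of the payment times $\one[N\le n]$. It depends
only on $\delta_1,\dots,\delta_n$. Because expected payments exist,
$F^n(\delta)\to F(\delta)$ for every $\delta$.

Build $\delta^*\in\mathcal D$ in stages. Follow $\delta^+$ up to an index $n>L$ with
$F^n>V-3h_1/4$. Then follow $\delta^-$ up to a later index $n$ with
$F^n<V-5h_1/4$. Then return to $\delta^+$, and so on. Every stage ends, by the two
bounds above. So $F^n(\delta^*)$ has no limit, which is a contradiction. \qed

\subsection{Proof of Theorem~\ref{thm:batch}}

An account pays between $0$ and $|A|$, which gives the range of the payment. If
$|A|\ge2$, its expected amount is
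\[
\frac2{|A|-1}\sum_{s<t}\langle q_s,q_t\rangle
=\sum_{t\in A}\|q_t\|^2-\frac1{|A|-1}\sum_{s<t}\|q_s-q_t\|^2 .
\]
So (A1) holds with $H(q)=\|q\|^2$. When the $q_t$ are equal on $A$, it is an
equality unless $|A|=1$, and in that case the shortfall is at most $1$. At level
$\ell$, at most $\min\{T,K|\mathcal Z_\ell|\}$ labels occur exactly once. The proof
of Lemma~\ref{lem:account} now gives (I1) and (I2) with the stated slack. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

Let $k=\min\{r'-r,T\}$, and identify the values of $X=X^{m_1}$ with $1,\dots,r$.
Choose distinct values $b_1,\dots,b_r,s_1,\dots,s_k$ of $X^{m_2}$. For
$a\in\{1,\dots,r\}^k$, define an environment $\env_a$ as follows. Draw $X$ and the
peers' reports from $\env$. Independently draw a cell $J\in\{0,\dots,k\}$, with
$\Pr[J=j]=1/T$ for each $j\ge1$. The agent's $m_2$ observation is $s_J$ if $J\ge1$
and $X=a_J$, and is $b_X$ otherwise.

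Let $V$ be the expected payment for performing $m_1$ honestly in $\env$, and let
$V_a$ be that for performing $m_2$ honestly in $\env_a$. In $\env_a$ the
observation determines $X$, so the agent could consistently declare $m_1$ and report
$X$. By (i), $V_a\ge V-\varepsilon_1$.

Now consider the following strategy in $\env$. The agent draws the cells of all $T$
tasks in advance, and always declares $m_2$.
\begin{itemize}
\item On a task in cell $0$, she performs $m_1$ and reports $b_X$.
\item For a cell $j\ge1$ with at least two tasks, she draws $a_j$ uniformly,
performs $m_1$ on these tasks, and reports as in $\env_a$.
\item On a task that is alone in a cell $j\ge1$, with probability $1/r$ she does no
work and reports $s_j$. Otherwise she performs $m_1$ and reports $b_X$.
\end{itemize}
Compare this with honest play in $\env_a$ for a uniformly random $a$, given the
cells. If a task is alone in cell $j$, then $a_j$ affects no other task. Moreover,
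the event $X=a_j$ has probability $1/r$, independently of $X$ and the peers'
reports. So the two joint laws of all reports coincide, and her expected payment is
$\E_aV_a\ge V-\varepsilon_1$.

Each cell $j\ge1$ holds exactly one task with probability
$(1-1/T)^{T-1}\ge1/e$. She therefore saves at least $h(m_1)k/(er)$ in expected
cost. By (ii), $\varepsilon_2\ge h(m_1)k/(er)-\varepsilon_1$. \qed

\begin{remark}[Returning to a task]\label{rem:revisit}
Suppose that the agent may examine a task after answering it, and let $r\ge2$ and
$h(m_1)>0$. Then, whatever the horizon, (i) and (ii) of Theorem~\ref{thm:lower}
cannot both hold with $\varepsilon_1=\varepsilon_2=0$ and $V$ finite. Use one cell,
which each task joins with probability $\frac12$. On its first task, with
probability $1/r$, she does no work and reports $s_1$. If a second task joins the
cell, she goes back, performs $m_1$ on the first, and sets $a_1$ to its value. With
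probability $1-1/r$ she instead performs $m_1$ at once, reports $b_X$, and draws
$a_1$ uniformly from the other $r-1$ values. On all other tasks she reports as in
$\env_a$. The reports have the honest law for uniform $a_1$, so she earns at least
$V$. With positive probability she never examines the skipped task, so her cost is
strictly lower.
\end{remark}

\end{document}
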